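\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{tver}{Assertion}
\newtheorem{lema}{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Complete Conformal Symmetry Reduction of the Maxwell and
Massless Field Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We integrate the reductions of the vacuum Maxwell equations by all
subalgebras of the conformal algebra that have three-dimensional
orbits. The subalgebra may be twisted by duality rotations and by
scalings of the field, and its orbits may be null. The same is done for
the massless field equations of every non-zero helicity. In each case
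the general invariant solution is either found by quadratures or
expressed through Gauss, Kummer, Bessel, Hermite or Airy functions of
one variable. The proof uses no list of subalgebras. As an application
we find all invariant Maxwell fields for the five subalgebras that
Zhdanov and Lahno left untreated. One of these families contains two
arbitrary functions.
\end{abstract}

\begin{center}
{\bf Plan.}
\end{center}
\begin{enumerate}
\item {\footnotesize Introduction}
\item {\footnotesize Reduction by an arbitrary subalgebra}
\item {\footnotesize Integration of the reduced systems}
\item {\footnotesize Exact solutions of the Maxwell equations}
\item {\footnotesize Concluding remarks}
\end{enumerate}

\section{Introduction.}

The vacuum Maxwell equations
\begin{equation}\label{max}
{\rm rot}\,{\bf E}=-\partial_{x_0}{\bf H},\quad
{\rm rot}\,{\bf H}=\partial_{x_0}{\bf E},\quad
{\rm div}\,{\bf E}={\rm div}\,{\bf H}=0
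\end{equation}
admit the conformal algebra $c(1,3)$. They also admit multiplication of
${\bf E}-i{\bf H}$ by complex constants, which combines the
Heaviside--Larmor--Rainich duality rotations with scalings. A subalgebra
with three-dimensional orbits reduces (\ref{max}) to linear ordinary
differential equations. Their coefficients are variable, so it is not
clear in advance that they can be integrated.

Zhdanov and Lahno \cite{ZL} studied this problem for subalgebras of
$c(1,3)$. After setting aside two classes of fields that can be
described directly, they were left with fifteen types of subalgebra,
$M_1,\dots,M_{15}$. They integrated the reduced systems of
$M_1,\dots,M_{10}$ one by one. They did not treat
$M_{11},\dots,M_{15}$, and they did not consider subalgebras involving
duality rotations or scalings. More recently Obukhov \cite{Ob}
classified invariant Maxwell fields in space-times with a
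three-parameter isometry group, including the case of null orbits.
There the metric functions are among the unknowns, so the problem
differs from integration in a prescribed metric.

Our tools come from twistor theory, above all Penrose's contour integral
\cite{Pe,PR}. Reductions by five commutative subalgebras are known to
give the Gauss function and its four confluent forms, see
\cite{KHT,SW}, and \cite{DM} for the scalar equation. For the self-dual
Yang--Mills equations the same subalgebras give the Painlev\'e equations
\cite{MW}. The quartic (\ref{Delta}) below was used by Hitchin
\cite{Hi}. Calderbank \cite{Ca} showed that three-dimensional reductions
of the self-duality equations with non-null orbits lead to four-pole
isomonodromy problems or to Nahm's equations, according to the roots of
such a quartic. The null reductions are left largely open in \cite{Ca}.

The aim of this paper is to obtain {\it all} invariant solutions for
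{\it every} subalgebra with three-dimensional orbits, every twisting and
every non-zero helicity (Assertion \ref{main}). This includes
non-commutative subalgebras, null orbits, and the degenerate cases in
which the usual contour integrals miss some solutions. For the Maxwell
equations and a three-dimensional subalgebra with non-null orbits, we
also show that the number of constants is six or four, as decided by a
trace condition (Assertion \ref{count}).

Section 2 derives the reduced system, and Section 3 integrates it.
Section 4 specializes to the Maxwell equations and treats
$M_{11},\dots,M_{15}$.

All considerations are local. We say that a function is found {\it by
quadratures} if it results from finitely many algebraic operations,
exponentials, differentiations, inversions of maps and integrations of
known functions.

\section{Reduction by an arbitrary subalgebra}

\subsection{Massless fields and the conformal algebra}

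Put $\xi=x_0-x_3$, $\eta=x_0+x_3$, $s=x_1+ix_2$, and
\[
x=\begin{pmatrix}\eta&\bar s\\ s&\xi\end{pmatrix},\quad
\pi=\begin{pmatrix}1\\ z\end{pmatrix},\quad
Z(x,z)=(x\pi,\pi)=(\eta+\bar s z,\ s+\xi z,\ 1,\ z)^T .
\]
A prime denotes $\partial_z$. Let $V_k$ be the space of complex
polynomials in $z$ of degree at most $k$, with $V_{-1}=0$.

A field of helicity $n/2$, $n\ge1$, is a smooth function $\phi(x)$ with
values in $V_n^*$. Its spinor components are $\phi_k=\phi(z^k)$. The
opposite helicity is obtained by complex conjugation. For a vector field
$Y=\sum z^jY_j$ depending polynomially on $z$, we write
$(Y\phi)(u)=\sum(Y_j\phi)(z^ju)$. The massless field equations are
\begin{equation}\label{eq}
\cE_A(u)\equiv(L_A\phi)(u)=0,\qquad u\in V_{n-1},\quad A=1,2,
\end{equation}
where $L_1=\partial_{\bar s}-z\partial_\eta$ and
$L_2=\partial_\xi-z\partial_s$.

The cases $n=1,2,4$ are the Weyl equation, the Maxwell equations and
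linearized gravity. For $n=2$ we put
\begin{equation}\label{EH}
{\bf E}-i{\bf H}=(\phi_0-\phi_2,\ i(\phi_0+\phi_2),\ -2\phi_1).
\end{equation}
Then (\ref{max}) and (\ref{eq}) are both equivalent to $dF=0$, where
$F=\phi(\Sigma)$ and $\Sigma=dZ_1\wedge dZ_2$ is taken at fixed $z$.

Since $L_AZ=0$, a holomorphic function $f(Z)$, homogeneous of degree
$-n-2$, gives a solution by Penrose's formula
\begin{equation}\label{pen}
\phi(u)=\oint f(Z(x,z))\,u(z)\,dz .
\end{equation}

We identify $c(1,3)$ with the matrices
\[
X=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha^\dagger\end{pmatrix},
\qquad \beta=\beta^\dagger,\quad\gamma=\gamma^\dagger,\quad
\tr\alpha\in\mathbb R .
\]
The vector field of $X$ is
$v_X=\beta+\alpha x+x\alpha^\dagger-x\gamma x$. Define polynomials
$\rho_X\in V_1$ and $\zeta_X\in V_2$ by
$(\gamma x-\alpha^\dagger)\pi=\rho_X\pi+\zeta_X\pi'$. Then
\begin{equation}\label{XZ}
XZ=(v_X\pi,0)+\rho_XZ+\zeta_XZ' .
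\end{equation}
The standard action of $X$ on fields is
\begin{equation}\label{act}
(X\cdot\phi)(u)=(v_X\phi)(u)-\phi\bigl((\zeta_Xu)'+(n+2)\rho_Xu\bigr).
\end{equation}
By (\ref{XZ}) and integration by parts, it replaces $f$ in (\ref{pen})
by $Xf=df(XZ)$. For $n=2$ it is the Lie derivative of $F$. We use the
conformal covariance of (\ref{eq}) \cite{PR} in the following form: the
left-hand side $\cE$ for the field $X\cdot\phi$ equals $v_X\cE$ plus a
matrix multiple of $\cE$.

Consider a subalgebra of $c(1,3)\oplus\C$, where $\C$ acts on $\phi$ by
multiplication. If it has a non-zero invariant solution, it meets $\C$
trivially. It is therefore determined by a subalgebra
$\g\subset c(1,3)$ and a character $\chi$, that is, a linear map
$\g\to\C$ vanishing on $[\g,\g]$. The invariance condition is
\begin{equation}\label{inv}
X\cdot\phi=\chi(X)\phi,\qquad X\in\g .
\end{equation}
The setting of \cite{ZL} is $n=2$, $\chi=0$.

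Fix a point $o$ near which the orbits of $\g$ are the level sets of a
function $\omega$ with $d\omega\neq0$. We denote by $\cS$ the complex
space of germs at $o$ of solutions of (\ref{eq}), (\ref{inv}).

\subsection{The reduced system}

In this subsection $\dim\g=3$. Let $X_1,X_2,X_3$ be a basis of $\g$ and
put $v_a=v_{X_a}$. A field obeying (\ref{inv}) may be prescribed
arbitrarily on a curve through $o$ transversal to the orbits. It is then
extended by means of the matrices $e^{tX_a}$. We parametrize the curve
by $\omega$ and denote $d/d\omega$ by a dot.

Introduce
\begin{gather}
\Delta(Z)=\det(Z,X_1Z,X_2Z,X_3Z),\label{Delta}\\
Q=q_{23}X_1+q_{31}X_2+q_{12}X_3,\qquad
q_{ab}=\det(v_a\pi,v_b\pi)=\Sigma(v_a,v_b).\nonumber
\end{gather}
At a given point $x$, we regard $\Delta=\Delta(Z(x,z))$ as a quartic in
$z$, and $Q$ as a quadratic in $z$ with values in $\g_\C$.

For any polynomial $Y=\sum z^jY_j$ with values in $\g_\C$, put
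$\zeta_Y=\sum z^j\zeta_{Y_j}$, and define $v_Y$, $\rho_Y$, $\chi(Y)$ in
the same way. Expanding (\ref{Delta}) with the help of (\ref{XZ}) gives
\begin{equation}\label{QZ}
v_Q\pi=0,\qquad \zeta_Q=\Delta,\qquad QZ=\rho_QZ+\Delta Z' .
\end{equation}
Put $\cD_Yu=(\zeta_Yu)'+((n+2)\rho_Y+\chi(Y))u$. By (\ref{act}),
a field obeying (\ref{inv}) satisfies
\begin{equation}\label{DY}
(v_Y\phi)(u)=\phi(\cD_Yu),\qquad \deg u+\deg Y\le n .
\end{equation}
The basic operator is $\cD=\cD_Q:V_{n-2}\to V_n$, namely
\begin{equation}\label{p}
\cD u=\Delta u'+pu,\qquad p=\Delta'+(n+2)\rho_Q+\chi(Q).
\end{equation}

Spatial rotations act on $z$ by M\"obius maps, so we may assume that
$z=\infty$ is not a special point at $o$. Thus $\deg\Delta=4$ unless
$\Delta\equiv0$. If $\Delta\equiv0$, then $p$ is a binary quadratic form
by (\ref{QZ}), and we assume $\deg p=2$ unless $p\equiv0$.

Let $l_A=L_A\omega\in V_1$. The determinant of $l_1,l_2$ is a non-zero
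constant times the Minkowski square of $d\omega$. Hence $l_1,l_2$ are
independent exactly when the orbit is non-null. Moreover,
\begin{equation}\label{vQ}
v_Q=\kappa\,(l_2L_1-l_1L_2),\qquad \kappa=\kappa(x)\neq0 .
\end{equation}
To see this, contract the four-vector
$\partial_\eta\wedge\partial_s\wedge L_1\wedge L_2$, which does not
depend on $z$, with $d\omega$ and $\Sigma$ in the two possible orders.

Formula (\ref{vQ}) has the following consequences.
\begin{itemize}
\item For a non-null orbit, $Q(z)$ never vanishes and its values span
$\g_\C$.
\item For a null orbit, $l_A=c_Al$ with $l=z-z_*$, and $Q=lQ_1$, where
$Q_1$ is linear in $z$ and never vanishes.
\end{itemize}
In the second case we write
$\cD_1=\cD_{Q_1}=\Delta_1\partial_z+p_1:V_{n-1}\to V_n$. Then
$\Delta=l\Delta_1$ and $\cD w=\cD_1(lw)$.

\begin{lema}\label{red}
{\rm (i)} Let the orbit through $o$ be non-null. Then the invariant
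solutions obey a regular linear system of ordinary differential
equations, and $\phi\mapsto\phi(o)$ is an isomorphism of $\cS$ onto
\[
W=\{\psi\in V_n^*:\ \psi(\cD V_{n-2})=0\}.
\]

{\rm (ii)} Let the orbits near $o$ be null. Then the reduced system
consists of the algebraic condition
\[
\phi\in W_1=\{\psi\in V_n^*:\ \psi(\cD_1V_{n-1})=0\}
\]
and of $n$ equations of the form
\begin{equation}\label{nullode}
\dot\phi(lu)=(B\phi)(u),\qquad u\in V_{n-1},
\end{equation}
where $B$ is a matrix depending analytically on $\omega$.
\end{lema}

\noindent{\it Proof.} Let $\phi$ obey (\ref{inv}). By covariance, the
derivatives of $\cE$ along the orbits are matrix multiples of $\cE$. So
it suffices to impose $\cE=0$ on the curve. There
$\cE=\Lambda_1\dot\phi+B_1\phi$, where
$(\Lambda_1\psi)_A(u)=\psi(l_Au)$.

(i) Since $l_1,l_2$ are coprime, the sequence
$0\to V_{n-2}\to V_{n-1}^2\to V_n\to0$ with maps
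$w\mapsto(l_2w,-l_1w)$ and $(u_1,u_2)\mapsto l_1u_1+l_2u_2$ is exact.
Dually, $\Lambda_1$ is injective, and its image is the kernel of the
surjection
\[
(\Lambda_2\cE)(w)=\cE_1(l_2w)-\cE_2(l_1w).
\]
By (\ref{vQ}) and (\ref{DY}) we have
$\kappa(\Lambda_2\cE)(w)=\phi(\cD w)$. So $\phi(o)\in W$ is necessary.

Choose a complement $C$ of the image of $\Lambda_1$ along the curve. The
condition $\cE\in C$ is a regular linear system for $\phi$, and it has a
unique solution with any given $\phi(o)$. The identity
$L_2\cE_1-L_1\cE_2=0$ holds on $V_{n-2}$ for every field. On the curve
it takes the form $\Lambda_2\dot\cE+B_2\cE=0$. As $\Lambda_2$ is
invertible on $C$, this is a regular homogeneous system for $\cE\in C$.
If $\phi(o)\in W$, then $\cE(o)=0$, and therefore $\cE\equiv0$.

(ii) Here $v_{Q_1}=\kappa(c_2L_1-c_1L_2)$. By (\ref{DY}), the equation
$c_2\cE_1-c_1\cE_2=0$ is the condition $\phi\in W_1$. A complementary
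combination of $\cE_1,\cE_2$ has the form (\ref{nullode}). \qed

\section{Integration of the reduced systems}

In Subsections 3.1 and 3.2 we continue to assume $\dim\g=3$. The
polynomials $\Delta,p,Q$ are taken at $o$.

\subsection{Solutions given by residues}

Let $\Delta(z_0)=0$ and $Q(z_0)\neq0$. (If $\Delta\equiv0$, the first
condition is empty.) Renumber the basis so that $q_{12}(z_0)\ne0$. By
(\ref{XZ}),
\begin{equation}\label{coord}
(t_1,t_2,z,\lambda)\mapsto\lambda e^{t_1X_1}e^{t_2X_2}Z(o,z)
\end{equation}
is a system of holomorphic coordinates on $\C^4$ near $Z(o,z_0)$. Let
$y$ be the function on $\C^4$ that equals $z-z_0$ in these coordinates.

Call a meromorphic germ $f_0(z)$ at $z_0$ {\it admissible} if
$(\Delta f_0)'-pf_0$ is holomorphic at $z_0$.

\begin{lema}\label{res}
The surface $y=0$ is $\g$-invariant. If $f_0$ is admissible, then the
function that has the form
\begin{equation}\label{floc}
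f=\lambda^{-n-2}e^{t_1\chi(X_1)+t_2\chi(X_2)}f_0(z)
\end{equation}
in the coordinates (\ref{coord}) gives an element of $\cS$ by
(\ref{pen}), the contour being a small circle around $z_0$. Its value at
$o$ is $u\mapsto2\pi i\operatorname{res}_{z_0}(f_0u)$.
\end{lema}

\noindent{\it Proof.} Let $G$ be the local matrix group of $\g_\C$, and
let $\hat\chi:G\to\C^*$ have differential $\chi$. The map
$\Pi(g,z,\lambda)=\lambda gZ(o,z)$ is a submersion near $(1,z_0,1)$. By
(\ref{QZ}), its fibres are the integral curves of
\[
Y=Q(z)^L-\Delta\partial_z-\rho_Q\lambda\partial_\lambda ,
\]
where $Q(z)^L$ is the left-invariant field on $G$. The field $Y$ is
tangent to $\{z=z_0\}$. Hence this hypersurface is the preimage of
$\{y=0\}$. It is invariant under left translations, which proves the
first claim.

Put $\tilde f=\lambda^{-n-2}\hat\chi(g)f_0(z)$. By (\ref{p}),
\[
Y\tilde f=-\lambda^{-n-2}\hat\chi(g)\bigl((\Delta f_0)'-pf_0\bigr),
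\]
which is holomorphic. The difference $\tilde f-f\circ\Pi$ vanishes on
the slice $g=e^{t_1X_1}e^{t_2X_2}$, and this slice is transversal to
$Y$. Integrating along $Y$ shows that the difference is holomorphic.

The generator of left translations by $e^{tX}$ multiplies $\tilde f$ by
$\chi(X)$, and $\Pi$ maps it to the field $XZ$. Hence $Xf-\chi(X)f$ is
holomorphic. Its integral over the circle is zero, so (\ref{inv}) holds.
\qed

These solutions are found by quadratures. Those coming from simple poles
are null fields of the kind studied by Robinson \cite{Ro}.

We record one source of admissible germs. Suppose that $\Delta\not\equiv0$
and $\cD w=0$, where $w\not\equiv0$ is holomorphic at $z_0$ and vanishes
there to order $j\ge0$. Then
\begin{equation}\label{star}
\text{some admissible germ at $z_0$ has a pole of order between $1$ and
$j+1$.}
\end{equation}
Indeed, if $p(z_0)=0$, take $f_0=(z-z_0)^{-1}$. Otherwise the formula
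$p=-\Delta w'/w$ shows that $z_0$ is a simple root of $\Delta$, and we
take $f_0=1/(\Delta w)$.

\subsection{Solutions given by periods}

Assume now that
\begin{equation}\label{nondeg}
\begin{array}{l}
\text{the orbit through $o$ is non-null, $\Delta\not\equiv0$, and}\\
\text{no multiple root of $\Delta$ is a root of $p$.}
\end{array}
\end{equation}
The vector fields $Z,X_1Z,X_2Z,X_3Z$ form a frame where $\Delta\neq0$,
and their span is closed under brackets. Hence the rational 1-form that
takes the values $-n-2,\chi(X_1),\chi(X_2),\chi(X_3)$ on them is closed.
Write it as $df/f$. Then $f$ is homogeneous of degree $-n-2$ and
$Xf=\chi(X)f$.

A closed rational 1-form on $\C^4$ is an exact rational form plus a
constant combination of logarithmic differentials of its polar
components \cite{CM}. So $f$ is elementary:
\begin{equation}\label{f}
f=e^{R(Z)}\prod\Delta_j(Z)^{a_j},
\end{equation}
where $R$ is rational and the $\Delta_j$ are the irreducible factors of
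$\Delta$. Restrict $f$ to $Z(o,z)$ and put $\Psi=\Delta f$. Then
(\ref{QZ}) and (\ref{p}) give
\begin{equation}\label{Psi}
\Psi'/\Psi=p/\Delta,\qquad f\,\cD h=(\Psi h)' .
\end{equation}

A {\it chain} is a finite complex combination of paths avoiding the
roots of $\Delta$, each path carrying a branch of $f$. A path is also
allowed to run into a root $z_0$ in the following two ways.
\begin{itemize}
\item At a simple root, $\Psi$ is $(z-z_0)^a$ times a holomorphic unit.
If ${\rm Re}\,a>0$, we allow a radial segment.
\item At a root of multiplicity $m\geq2$, the function $\Psi'/\Psi$ has a
pole of order $m$. So in a suitable local coordinate $\tilde y$,
$\Psi$ is $\tau^be^\tau$ times a unit, where $\tau=\tilde y^{1-m}$. We
allow a ray in the $\tau$-plane on which ${\rm Re}\,\tau\to-\infty$.
\end{itemize}
The {\it boundary} of a chain assigns to each point other than a root
the signed, weighted sum of the values of $\Psi$ at the path ends lying
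there. A {\it period} is the integral (\ref{pen}) of the function
(\ref{f}) over a chain with zero boundary, continued to $x$ near $o$.

The spanning argument in the next lemma is of the kind used for
semiclassical moment functionals \cite{MR} and for irregular connections
\cite{BE}. We give it in full, since integer and zero exponents must be
allowed.

\begin{lema}\label{per}
Under (\ref{nondeg}), the space $\cS$ consists exactly of the periods.
\end{lema}

\noindent{\it Proof.} We first check that a period belongs to $\cS$.
Only the ends at the roots need attention. Near a root, $f$ has the form
(\ref{floc}) with $f_0(z)=f(Z(o,z))$. So we may keep each end fixed in
the $y$-plane as $x$ varies. The integral then converges locally
uniformly, also for complex $x$.

Cut off an end at a fixed value of $y$. Since $L_Ay=0$, the moving
endpoint adds no term to (\ref{eq}). It adds to (\ref{inv}) a term of
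order $f\,Xy$, which is $O(yf)$ by Lemma \ref{res}. This tends to zero
as the cut approaches the root. So the period lies in $\cS$.

By Lemma \ref{red}, it remains to prove the following: if all periods
at $o$ vanish on $u\in V_n$, then $u\in\cD V_{n-2}$.

For such $u$, the integral of $fu\,dz$ over a chain is a linear function
of the boundary of the chain. Hence there is a single-valued function
$h$ on the complement of the roots such that
\[
\int_c fu\,dz=\Psi h\big|_{\partial c}
\]
for every chain $c$, with no contribution from the ends at roots. It
follows that $h$ is holomorphic, and $\cD h=u$ by (\ref{Psi}). We
estimate $h$ near each root $z_0$.

At a simple root, $fu=\Psi\cdot O(|z-z_0|^{-1})$. If ${\rm Re}\,a>0$,
radial integration from the root gives $h=O(1)$. If ${\rm Re}\,a\le0$,
radial integration from a fixed small circle gives
$h=O(|\log|z-z_0||)$.

At a multiple root, $fu\,dz=\Psi\cdot O(1)\,d\tau$. Starting from a
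large value $\tau$, integrate along the ray $\tau+re^{\pm3\pi i/4}$,
$r\ge0$, with the sign of ${\rm Im}\,\tau$. This ray stays at a distance
of at least $|\tau|/\sqrt2$ from the origin. On it,
\[
|\Psi|\le{\rm const}\,(1+r)^{|b|}e^{-r/\sqrt2}\,|\Psi(\tau)| .
\]
Hence $h=O(1)$.

So all singularities of $h$ are removable. At infinity we have
$fu=O(z^{-2})$, and $\Psi$ is asymptotic to a non-zero multiple of
$z^{2-n}$. Therefore $h=O(z^{n-2})$, that is, $h\in V_{n-2}$. \qed

The periods are classical functions. Near each root, $\Delta$ is a unit
times a power of $y$, because $\Delta$ is multiplied by a character
under $G$. Together with (\ref{floc}), this shows that the
multiplicities of the roots and the exponents of $f$ do not depend on
$x$. A M\"obius substitution $z\mapsto w$, algebraic in $x$, moves the
roots to standard positions. It gives
\[
fu\,dz=C(x)f_*(w)\,\tilde u(w)\,dw,\qquad \tilde u\in V_n,
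\]
with $f_*$ taken from Table 3.1. Here $C(x)$ is elementary, $t=t(x)$ is
algebraic, and $a,b,c$ are constants. The integrals $\int w^jf_*\,dw$
are the Euler and Laplace integrals for the functions of $t$ named in
the table (and their derivatives).

\begin{center}
Table 3.1.\\[2mm]
\begin{tabular}{|c|c|c|}\hline
Multiplicities of the roots & $f_*(w)$ & Functions\\ \hline
$1,1,1,1$ & $w^a(1-w)^b(1-tw)^c$ & Gauss\\
$2,1,1$ & $w^a(1-w)^be^{tw}$ & Kummer\\
$2,2$ & $w^ae^{w+t/w}$ & Bessel\\
$3,1$ & $w^ae^{tw-w^2}$ & Hermite\\
$4$ & $e^{tw-w^3}$ & Airy\\ \hline
\end{tabular}
\end{center}

\subsection{The general invariant solution}

In the second and third parts of the next statement, a {\it generic}
point is one at which the finitely many analytic matrices and
coefficients occurring in the proof have locally constant rank. Such
points form a dense open set.

\begin{tver}\label{main}
Let $n\ge1$, let $\g\subset c(1,3)$ have three-dimensional orbits, and
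let $\chi$ be any complex character of $\g$.
\begin{enumerate}
\item Suppose that $\dim\g=3$ and the orbit through $o$ is non-null.
Then
\[
\dim_\C\cS=2+\dim\ker\bigl(\cD:V_{n-2}\to V_n\bigr).
\]
This number is $n+1$ if $\Delta\equiv p\equiv0$, and it is $2$ or $3$
otherwise. Under (\ref{nondeg}), $\cS$ consists of the periods of
(\ref{f}). Their components are combinations of the functions in
Table 3.1 with elementary coefficients. In all other cases $\cS$ is
found by quadratures.
\item Suppose that $\dim\g=3$, the orbits are null and $o$ is generic.
Then $\cS$ is found by quadratures. Either $\dim_\C\cS\le2$, or $\cS$ is
parametrized by one arbitrary complex function of $\omega$ and at most
$n$ complex constants.
\item Suppose that $\dim\g>3$ and $o$ is generic. Then $\cS$ is found by
quadratures. Either $\dim_\C\cS\le1$, or $\cS$ is parametrized by one
arbitrary complex function of $\omega$.
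\end{enumerate}
\end{tver}

\noindent{\it Proof.} We use two elementary facts. First, if all but one
of the solutions in a basis of a regular linear system are known, the
last one follows by quadratures. Second, consider a system
$\alpha_j\dot c=\beta_jc$ for {\it one} unknown function $c$. At a
generic point it forces $c=0$, or determines $c$ up to a constant factor
by a quadrature, or leaves $c$ arbitrary.

\medskip
{\it Part 1.} The dimension formula follows from Lemma \ref{red}. The
kernel of $\cD$ has dimension at most one unless $\Delta\equiv p\equiv0$.
Lemma \ref{per} settles the case (\ref{nondeg}). Two cases remain, and
in both Lemma \ref{res} applies at every root of $\Delta$, since $Q$
never vanishes.

Let $\Delta\equiv0$. A germ is admissible when $pf_0$ is holomorphic. If
$p\equiv0$, simple poles at $n+1$ distinct points give a basis of $\cS$.
Otherwise $\dim\cS=2$. A basis is then given by simple poles at the two
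roots of $p$, or by poles of orders one and two at its double root.

Now let $\Delta\not\equiv0$, and let $z_0$ be a multiple root of
$\Delta$ with $p(z_0)=0$. The germ $(z-z_0)^{-1}$ is admissible and
gives one solution. This suffices if $\dim\cS=2$.

If $\dim\cS=3$, then $\cD w=0$ for some non-zero $w\in V_{n-2}$, and
$p=-\Delta w'/w$. We need a second solution. If $z_0$ has multiplicity
at least three, then $p$ vanishes at least twice at $z_0$, and
$(z-z_0)^{-2}$ is admissible. Otherwise $\Delta$ has another root. By
(\ref{star}), it carries an admissible germ with a pole of order between
$1$ and $n-1$. In both cases Hermite interpolation shows that the two
residue functionals are independent on $V_n$. The third solution follows
by quadratures.

\medskip
{\it Part 2.} Let $\epsilon\in V_n^*$ be the functional
$u\mapsto u(z_*)$. It spans the kernel of the map
$\psi\mapsto\psi(l\,\cdot)$ that appears in (\ref{nullode}). Lemma
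\ref{res} applies at every root of $\Delta$ other than $z_*$.

Suppose first that $\Delta_1\equiv p_1\equiv0$. Then $W_1=V_n^*$ and
$\Delta\equiv p\equiv0$. Simple poles at $n$ distinct points other than
$z_*$ give solutions $\phi^{(1)},\dots,\phi^{(n)}$. Together with
$\epsilon$ they form a basis of $V_n^*$ along the curve. The
substitution $\phi=c_0\epsilon+\sum c_j\phi^{(j)}$ turns (\ref{nullode})
into
\[
\dot c_j=b_j(\omega)\,c_0,\qquad j=1,\dots,n,
\]
with known $b_j$. So $c_0$ is arbitrary, and the $c_j$ follow by
quadratures.

In all other cases $\dim W_1=1+\dim\ker\cD_1\le2$. If $\dim W_1=1$,
there is one unknown function. So let $\dim W_1=2$. Then
$\Delta_1\not\equiv0$, and $\cD_1u_0=0$ for some non-zero
$u_0\in V_{n-1}$.

If $\epsilon\in W_1$, write $\phi=c_0\epsilon+c_1e$, where
$\epsilon,e$ is a basis of $W_1$. Then (\ref{nullode}) becomes one
equation $\dot c_1=b_0c_0+b_1c_1$ together with algebraic relations
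between $c_0$ and $c_1$. If one of these relations is non-trivial, we
are left with one unknown function. If none is, then $c_0$ is arbitrary
and $c_1$ follows by quadratures.

If $\epsilon\notin W_1$, then (\ref{nullode}) is a regular system of
rank two on $W_1$, possibly with further algebraic relations. It is
enough to find one non-zero element of $\cS$. The point $z_*$ is not a
multiple root of the cubic $\Delta_1$. Indeed, otherwise
$p_1=-\Delta_1u_0'/u_0$ would also vanish at $z_*$, and $\epsilon$ would
lie in $W_1$. So $\Delta_1$ has a root $z_0\neq z_*$. Apply
(\ref{star}) at $z_0$ with $w=u_0/l$. We obtain an admissible germ with
a pole of order between $1$ and $n$. Its residue functional is non-zero
on $V_n$, and Lemma \ref{res} gives the required solution.

\medskip
{\it Part 3.} Translate $o$ to the origin. The isotropy algebra consists
of the elements of $\g$ with $\beta=0$, and it is non-zero. We claim
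that it contains an element whose block $\alpha$ is not scalar.

Suppose not. A scalar $\alpha$ is real and acts on the tangent space as
a dilation. This dilation must preserve $d\omega$, so $\alpha=0$ on the
whole isotropy algebra. A non-zero isotropy element $Y$ therefore has
only the block $\gamma\ne0$. The tangent space of the orbit contains a
non-null vector, so some $X\in\g$ has $\det\beta\neq0$. Then $XY-YX$
lies in the isotropy algebra, and its $\alpha$-block is
$\beta\gamma\ne0$. This contradiction proves the claim.

For an isotropy element with non-scalar $\alpha$, condition (\ref{inv})
says that $\phi(o)$ is an eigenvector, with a prescribed eigenvalue, of
a non-zero element of $sl(2,\C)$ in the irreducible representation
$V_n^*$. All such eigenspaces have dimension at most one. So the fields
obeying (\ref{inv}) are either zero or of the form $c(\omega)e(x)$,
with one known field $e$. Again there is one unknown function. \qed

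\section{Exact solutions of the Maxwell equations}

\subsection{The number of constants}

In this subsection $\ad$ refers to the bracket of the vector fields
$v_X$.

\begin{tver}\label{count}
Let $n=2$, $\dim\g=3$, and let the orbit through $o$ be non-null. Then
$p=\mu(Q)$, where $\mu(X)=\chi(X)+\tr\ad X$. The invariant Maxwell
fields depend on six real constants if $\mu=0$, and on four otherwise.
In particular, for $\chi=0$ there are six constants exactly when $\g$ is
unimodular.
\end{tver}

\noindent{\it Proof.} Let $\phi$ obey (\ref{inv}), and compute
$dF(v_1,v_2,v_3)$ in two ways. All sums below are cyclic. Since $\Sigma$
has constant coefficients, (\ref{DY}) gives
\[
dF(v_1,v_2,v_3)=\sum(v_1\phi)(q_{23})=\phi(\cD1)=\phi(p).
\]
On the other hand, Cartan's formula and the relation
$\mathcal L_{v_X}F=\chi(X)F$ give
\[
dF(v_1,v_2,v_3)=\sum\bigl(\chi(X_1)F(v_2,v_3)+F([v_1,v_2],v_3)\bigr)
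=\sum\mu(X_1)F(v_2,v_3).
\]
The last sum is $\phi(\mu(Q))$. As $\phi(o)$ is arbitrary, $p=\mu(Q)$.
The values of $Q$ span $\g_\C$, so $\cD$ vanishes on $V_0$ exactly when
$\mu=0$. Now apply Assertion \ref{main}. \qed

\subsection{The subalgebras $M_{11},\dots,M_{15}$}

We use the generators of \cite{ZL}. In terms of the Pauli matrices,
their non-zero blocks are
\[
\begin{array}{lll}
P_0:\ \beta=I, & K_0:\ \gamma=-I, & D:\ \alpha=\tfrac12I,\\[1mm]
P_a:\ \beta=\sigma_a, & K_a:\ \gamma=\sigma_a, &
J_{0a}:\ \alpha=\tfrac12\sigma_a,\qquad
J_{ab}:\ \alpha=\tfrac i2\varepsilon_{abc}\sigma_c .
\end{array}
\]
Also $S=\frac12(K_0+K_3)$, $T=\frac12(P_0-P_3)$, $M=P_0+P_3$ and
$G_1=J_{01}-J_{13}$. Unless stated otherwise, $n=2$, $\chi=0$, the point
$o$ is generic, and the field is recovered from (\ref{EH}).

If $\Delta$ has four simple roots, the orbit is non-null, so
(\ref{nondeg}) holds. Indeed, at a simple root the four columns in
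(\ref{Delta}) span the tangent space of the invariant hypersurface
$\Delta=0$. This space does not contain $Z'$. By (\ref{XZ}) the vectors
$v_a\pi$ then span $\C^2$, so $Q\neq0$ there. For a null orbit, however,
$Q$ vanishes at the root $z_*$.

\paragraph{$M_{11}=\langle S+T+J_{12},\ J_{03}+D,\ G_1+P_2\rangle$.}
Put $m_\pm=Z_2\pm iZ_4$. The generators send $(Z_1,m_-,Z_3,m_+)$
respectively to
\[
\tfrac i2(Z_1,m_-,Z_3,-3m_+),\qquad (Z_1,0,-Z_3,0),\qquad
(m_-,2iZ_3,0,0).
\]
Hence
\[
\Delta\propto Z_3m_+q,\qquad q=m_-^2-4iZ_1Z_3,\qquad
f=m_+^{-1}q^{-3/2}.
\]
The algebra is not unimodular, so $\dim_\C\cS=2$. We keep the original
coordinate $z$, in which the root $Z_3=0$ lies at infinity and
$\Psi\propto Z_3q^{-1/2}$ vanishes there. Then
$m_\pm=s+(\xi\pm i)z$ and $q=m_-^2-4i(\eta+\bar sz)$. The general
invariant field is
\[
\phi(u)=C_1\frac{u(z_+)}{(\xi+i)\,q(z_+)^{3/2}}
+C_2\int_\Gamma\frac{u\,dz}{m_+q^{3/2}},\qquad z_+=-\frac{s}{\xi+i}.
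\]
The path $\Gamma$ comes from infinity, goes round one root of $q$ and
returns to infinity. The integral is elementary, because $q$ is
quadratic. The two terms are independent: on $u=m_+$ the first vanishes,
while the second is a non-zero multiple of the increment of
$q'/\sqrt q$ along $\Gamma$, which is not zero.

\paragraph{$M_{12}$.} This algebra is spanned by
\begin{gather*}
X_1=P_2+K_2+\sqrt3(P_1+K_1)+K_0-P_0,\\
X_2=J_{02}-D-\sqrt3J_{01},\qquad X_3=P_0+K_0-2(K_2-P_2).
\end{gather*}
Introduce the linear forms
\[
\begin{array}{ll}
a_0=Z_1-iZ_2-iZ_3-Z_4, & a_1=\frac i{\sqrt3}(Z_1+iZ_2+iZ_3-Z_4),\\[1mm]
a_2=-\frac i{\sqrt3}(Z_1+iZ_2-iZ_3+Z_4), & a_3=-(Z_1-iZ_2+iZ_3+Z_4).
\end{array}
\]
The elements $2X_2$ and $X_3$, which generate the algebra, send
$(a_0,a_1,a_2,a_3)$ respectively to
\[
(3a_1,\ a_0+2a_2,\ 2a_1+a_3,\ 3a_2),\qquad i(3a_0,\ a_1,\ -a_2,\ -3a_3).
\]
This is the action of $sl(2)$ on binary cubics. It has an open orbit
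once scalings are added, so $\Delta$ is a non-zero invariant quartic.
Up to a constant factor it is therefore the discriminant,
\[
\Delta=(a_0a_3-a_1a_2)^2-4(a_0a_2-a_1^2)(a_1a_3-a_2^2).
\]
The discriminant is irreducible, so $\Delta(Z(x,z))$ has four simple
roots $z_j(x)$ for generic $x$. Here $f=1/\Delta$, and the general
invariant field is algebraic:
\begin{equation}\label{alg}
\phi_k=\sum_{j=1}^4C_j\frac{z_j^{\,k}}{\Delta'(z_j)},\qquad k=0,1,2,
\qquad \sum_{j=1}^4C_j=0 .
\end{equation}
For arbitrary $n$, the invariant fields are the periods of
$\Delta^{-(n+2)/4}$. For linearized gravity they are complete elliptic
integrals.

\paragraph{$M_{13}=\langle P_0+K_0,\ J_{12},\ K_3-P_3\rangle$.}
The generators are diagonal in the forms $Z_1\pm iZ_3$, $Z_2\pm iZ_4$.
Hence
\[
\Delta\propto(Z_1^2+Z_3^2)(Z_2^2+Z_4^2).
\]
The general invariant field is (\ref{alg}) with this $\Delta$, and it is
rational. For arbitrary $n$ and $\chi$, the function $f$ is a product of
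powers of the four linear forms. This is the classical Gauss case
\cite{KHT,SW}.

\paragraph{$M_{14}=\langle 2J_{12}+K_3-P_3,\ 2J_{13}-K_2+P_2,\
2J_{23}+K_1-P_1\rangle$.}
The orbits are spacelike. All generators annihilate $Z_1-iZ_3$ and
$Z_2-iZ_4$, which are the components of $(x-iI)\pi$. Hence
$\Delta\equiv0$. Applying these two forms to (\ref{QZ}) gives
$\rho_Q=0$, so $p\equiv0$ and $\dim_\C\cS=n+1$ for every $n$. Take for
$f$ functions of the two forms with a simple pole. We find that $\cS$ is
spanned by
\[
\phi(u)=\frac{U\bigl((x-iI)^{-1}\lambda\bigr)}{\det(x-iI)},\qquad
\lambda\in\C^2,
\]
where $U(\pi_1,\pi_2)=\pi_1^nu(\pi_2/\pi_1)$. These fields are the known
hopfions \cite{TW}, and Assertion \ref{main} shows that their
combinations exhaust $\cS$.

\paragraph{$M_{15}=\langle P_1+K_1+2J_{03},\ P_2+K_2+K_0-P_0,\
2J_{12}+K_3-P_3\rangle$.}
Here the orbits are null, and it is simplest to work with the real
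potential. Put $x\cdot x=x_0^2-x_1^2-x_2^2-x_3^2$ and
\[
N=\bigl(\tfrac12(1-x\cdot x),\ x_1,\ x_2\bigr),\qquad
\tilde N=\bigl(x_0,\ x_3,\ -\tfrac12(1+x\cdot x)\bigr).
\]
Let $\langle\ ,\ \rangle$ be the form of signature $(+,-,-)$ on
$\mathbb R^3$. Then
$\langle N,N\rangle+\langle\tilde N,\tilde N\rangle=0$. Each generator
acts on $N$ and $\tilde N$ by the same element of $so(1,2)$, up to a
common rescaling. Put
\[
r=|\langle N,N\rangle|^{1/2},\qquad
\omega=r^{-2}\langle N,\tilde N\rangle .
\]

\begin{tver}
Where $r\ne0$, the $M_{15}$-invariant Maxwell fields are exactly those
with the potential
\begin{multline}\label{A15}
A=r^{-3}\det\bigl(N,\ \tilde N,\ g_1(\omega)\,dN+g_2(\omega)\,d\tilde
N\bigr)\\
+\frac{C_1+C_2\,\omega}{r^2(1+\omega^2)}
\bigl(\langle\tilde N,dN\rangle-\langle N,d\tilde N\rangle\bigr),
\end{multline}
where $g_1,g_2$ are arbitrary smooth real functions and $C_1,C_2$ are
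real constants.
\end{tver}

\noindent{\it Proof.} Interchanging $N$ and $\tilde N$ if necessary,
assume $\langle N,N\rangle>0$. Choose an orthonormal frame
$e_0,e_1,e_2$ with
\[
N/r=\cosh\vartheta\,e_0+\sinh\vartheta\,e_1,\qquad
\tilde N/r=-\sinh\vartheta\,e_0+\cosh\vartheta\,e_1 .
\]
Then $\omega=-\sinh2\vartheta$. Define invariant 1-forms by
$de_0=\theta_3e_1+\theta_1e_2$ and $de_1=\theta_3e_0+\theta_2e_2$. They
satisfy
\[
d\theta_1=\theta_3\wedge\theta_2,\qquad
d\theta_2=\theta_3\wedge\theta_1,\qquad
d\theta_3=-\theta_1\wedge\theta_2 .
\]
With $\tan\tau=\sinh2\vartheta$, the Minkowski metric is
\[
\langle dN,dN\rangle+\langle d\tilde N,d\tilde N\rangle
=-r^2\cosh2\vartheta\,\bigl(2\,d\tau\,\theta_3+\theta_1^2+\theta_2^2\bigr).
\]
In particular the orbits $\tau={\rm const}$ are null.

The forms $d\theta_j$ are a basis of the invariant 2-forms on an orbit.
Hence every closed invariant 2-form is $dA$ with
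$A=a(\tau)\theta_1+b(\tau)\theta_2+c(\tau)\theta_3$. For a suitable
orientation, the Hodge operator acts as follows:
\[
*\,d(a\theta_1+b\theta_2)=d(a\theta_2-b\theta_1),\qquad
*\,d(c\theta_3)=\pm\bigl(c_\tau\,\theta_1\wedge\theta_2
+c\,d\tau\wedge\theta_3\bigr).
\]
So $d*dA=0$ leaves $a$ and $b$ arbitrary and requires
$c_{\tau\tau}+c=0$. Finally,
\begin{align*}
r^{-3}\det(N,\tilde N,dN)&=\pm\cosh2\vartheta\,
(\cosh\vartheta\,\theta_1+\sinh\vartheta\,\theta_2),\\
r^{-3}\det(N,\tilde N,d\tilde N)&=\pm\cosh2\vartheta\,
(\cosh\vartheta\,\theta_2-\sinh\vartheta\,\theta_1),\\
r^{-2}\bigl(\langle\tilde N,dN\rangle-\langle N,d\tilde N\rangle\bigr)
&=-2\cosh2\vartheta\,\theta_3 .
\end{align*}
Since $\cos\tau=(1+\omega^2)^{-1/2}$ and $\sin\tau=-\omega\cos\tau$, we
arrive at (\ref{A15}). \qed

\section{Concluding remarks}

Every row of Table 3.1 occurs for a real subalgebra. The first occurs
for $M_{13}$. The other four occur for the commutative subalgebras
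\[
\begin{array}{ll}
\langle J_{12},S+T,M\rangle:\ \Delta\propto Z_3^2m_+m_-, &
\langle J_{12},P_0,P_3\rangle:\ \Delta\propto Z_3^2Z_4^2,\\[1mm]
\langle S+T+J_{12},G_1+P_2,M\rangle:\ \Delta\propto Z_3^3m_+, &
\langle G_1+2T,P_2,M\rangle:\ \Delta\propto Z_3^4 .
\end{array}
\]
Their generic orbits are non-null, and (\ref{nondeg}) holds for generic
$\chi$. These are real forms of the known commutative cases. Assertion
\ref{main} shows that no further special function appears for any other
subalgebra, twisting or non-zero helicity.

We have not treated subalgebras with two-dimensional orbits, which lead
to partial differential equations. The method relies on linearity, so it
does not integrate the reduced real non-Abelian Yang--Mills systems of
\cite{ZL}.

\end{document}
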